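\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dhh}{d_{\mathrm{Hell}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{asp}[theorem]{Assumption}

\title[The Fernique-like theorem for Besov priors]
{A short proof of the Fernique-like theorem for Besov priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Besov priors for the Bayesian recovery of a function from
indirect, noisy data. The well-posedness theory of Dashti, Harris and Stuart
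for these priors rests on a Fernique-like theorem: the H\"older norm of a draw
has a finite exponential moment. We prove this theorem in a few lines, by
bounding the exponential of the norm pointwise by a series whose expectation
is explicit. The proof uses no tail estimates, moment expansions,
concentration inequalities or independence. It gives the $q$th power of the
norm in the exponent, the exact range of the parameter, and a bound which is
sharp up to a constant factor. We then apply it to the existence, stability
and approximation of the posterior measure.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Bayesian inversion describes an unknown function by a probability measure,
obtained by updating a prior in the light of data. Its formulation on function
space goes back to \cite{Fr70}, and the theory for Gaussian priors and
nonlinear observations is surveyed in \cite{St10}. The paper \cite{LSS09}
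introduced Besov priors, which are random wavelet series suited to functions
with local irregularities, and the paper \cite{DHS12} extended the nonlinear
theory to them.

In this theory an unknown $u$, with prior $\mu_0$, is observed through
$y=\cG(u)+\eta$, where $\eta$ is noise. The posterior is given by
\begin{equation}\label{e:bayes}
\frac{\ud\mu^y}{\ud\mu_0}(u)=\frac1{Z(y)}\exp\bigl(-\Phi(u;y)\bigr),
\qquad
Z(y)=\int\exp\bigl(-\Phi(u;y)\bigr)\,\mu_0(\ud u),
\end{equation}
with $\Phi$ the negative log-likelihood. To control $Z(y)$ and the dependence
of $\mu^y$ on $y$, one needs exponentials of a norm of $u$ to be integrable.
This is supplied by the main theorem of \cite{DHS12}, Theorem 2.1 there. For a
Besov prior on $\TT^d$ with parameters $\kappa>0$, $q\ge1$ and $s>d/q$, and
for $t<s-d/q$, it asserts that
\begin{equation}\label{e:DHS}
\bbE\exp\bigl(\alpha\|u\|_{C^t}\bigr)<\infty
\qquad\text{for all }\alpha\in\bigl(0,\kappa/(2r^*)\bigr),
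\end{equation}
where $r^*=r^*(q,d,s,t)$. The proof in \cite{DHS12} adapts a tail-doubling
argument from \cite{Kah85} and takes several pages.

Other routes have since appeared. The paper \cite{HN17} treats Besov measures
as log-concave measures, to which Borell's integrability theorem \cite{Bor74}
applies. This is brief, but the work is then done by that theorem and by the
Brunn--Minkowski theory behind log-concavity. The closest results to ours are
\cite[Theorem 2.11]{SS23} and \cite[Theorem 3.5]{HJV24}. They concern more
general random wavelet series and give \eqref{e:DHS} with $\|u\|_{C^t}^q$ in
the exponent, for sufficiently small $\alpha$; that improvement had been
anticipated in \cite[Remark 2]{DHS12}. The most elementary route we know of is
a union bound over the coefficients, carried out for Gaussian series in
\cite[Section 2]{BCDM17}. It requires a one-dimensional tail estimate, a lemma
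which sums the tails uniformly in the threshold, and an integration over the
threshold.

We replace all of these steps by one deterministic inequality,
\eqref{e:key} below, whose proof is that a term of a positive series does not
exceed the sum. The ideas behind it are classical. Bounding a maximum by a sum
of exponentials is a standard device \cite[Section 2.5]{BLM13}. Controlling a
H\"older norm pathwise by one integrable random variable is the method of
Garsia, Rodemich and Rumsey \cite{GRR70}, which is used to obtain Fernique
estimates in, for example, \cite{FV08}. A related domination of a sequence by
one random variable plus a logarithm, proved through tail bounds, is
\cite[Lemma 12]{OP26}. Our contribution is the resulting short proof of
\eqref{e:DHS}, together with the explicit bound that it yields.

Section \ref{s:besov} contains this proof (Theorem \ref{t:Fer}), which is
complete in itself, and a supplement on Fourier bases (Proposition
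\ref{p:Fourier}). In Section \ref{s:bayes} we deduce that the posterior is
well-defined (Theorem \ref{t:welld}), well-posed (Theorem \ref{t:wellp}) and
stable under approximation (Theorem \ref{t:approx}).

\section{Besov measures}\label{s:besov}

We work in the setting of \cite{LSS09,DHS12}. Fix $1\le q<\infty$, $s>d/q$ and
$\kappa>0$. Let $\{\psi_l\}_{l\ge1}$ be a periodized $r$-regular orthonormal
wavelet basis of $L^2(\TT^d)$ with $r>s$. It is numbered so that $\psi_1=1$
and the wavelets of level $j\ge0$ have indices $2^{jd}<l\le2^{(j+1)d}$. As in
\cite{DHS12}, we use the norm
\begin{equation}\label{e:norm}
\|f\|_{C^t}=\sup_{l\ge1}\,l^{\frac td+\frac12}\,|\la f,\psi_l\ra|.
\end{equation}
For $0<t<r$ it is equivalent to the norm of $B^t_{\infty\infty}(\TT^d)$, and
so to the classical H\"older norm when $t$ is not an integer; see \cite{Mey92}
and \cite[Section 1.3]{Tri08}.

Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with density proportional to
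$\exp(-\frac12|x|^q)$. The Besov prior $\mu_0$ is the law of
\begin{equation}\label{e:u}
u=\kappa^{-1/q}\sum_{l=1}^\infty l^{-\sigma}\xi_l\,\psi_l,
\qquad \sigma=\frac sd+\frac12-\frac1q .
\end{equation}
Since $\sigma>\frac12$, the series converges in $L^2(\TT^d)$ almost surely.

\begin{theorem}\label{t:Fer}
Let $u$ be given by \eqref{e:u}, let $t<s-d/q$, and put
$\delta=q(s-t)/d-1>0$. Then, for every $\alpha\in(0,\kappa/2)$,
\begin{equation}\label{e:main}
\bbE\exp\bigl(\alpha\|u\|_{C^t}^q\bigr)
\le\frac{\pi^2}{6}\,\e^{2/\delta}\Bigl(1-\frac{2\alpha}{\kappa}\Bigr)^{-1/q}.
\end{equation}
In particular \eqref{e:DHS} holds with $r^*=1$, and for $q>1$ it holds for
every $\alpha>0$.
\end{theorem}

\begin{proof}
Given numbers $x_l\ge0$, let $S=\sum_{l\ge1}l^{-2}\e^{x_l}$. Then $S\ge1$ and
$\e^{x_l}\le l^2S$. Since $l^{-\delta}\le1$ and
$l^{-\delta}\ln l\le1/\delta$, we have
$\exp(l^{-\delta}x_l)\le(l^2S)^{l^{-\delta}}\le\e^{2/\delta}S$ for every $l$.
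That is,
\begin{equation}\label{e:key}
\exp\Bigl(\sup_{l\ge1}\,l^{-\delta}x_l\Bigr)
\le\e^{2/\delta}\sum_{l=1}^\infty l^{-2}\e^{x_l}.
\end{equation}
Choose $x_l=(\alpha/\kappa)|\xi_l|^q$. By \eqref{e:norm} and \eqref{e:u}, the
supremum equals $\alpha\|u\|_{C^t}^q$. By a linear change of variable,
$$
\bbE\,\e^{x_l}
=\frac{\int_\R\exp\bigl(-\frac12(1-2\alpha/\kappa)|x|^q\bigr)\,\ud x}
      {\int_\R\exp\bigl(-\frac12|x|^q\bigr)\,\ud x}
=\Bigl(1-\frac{2\alpha}{\kappa}\Bigr)^{-1/q}.
$$
Taking expectations in \eqref{e:key} gives \eqref{e:main}. For $q=1$ this is
\eqref{e:DHS}. For $q>1$ and any $\alpha>0$, the function
$\alpha x-\kappa x^q/4$ is bounded above on $[0,\infty)$, so \eqref{e:DHS}
follows from \eqref{e:main} with parameter $\kappa/4$.
\end{proof}

\begin{remark}\label{r:sharp}
The theorem is sharp. Since $\|u\|_{C^t}^q\ge|\xi_1|^q/\kappa$, the left side
of \eqref{e:main} is at least $(1-2\alpha/\kappa)^{-1/q}$ for
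$0<\alpha<\kappa/2$, and it is infinite for $\alpha\ge\kappa/2$. We have
therefore found every $\alpha>0$ for which the expectation in \eqref{e:DHS} is
finite, and no choice of $r^*$ can give more. If $t\ge s-d/q$, then
$\|u\|_{C^t}\ge\kappa^{-1/q}\sup_l|\xi_l|=\infty$ almost surely.
\end{remark}

\begin{remark}\label{r:norms}
Suppose that a norm satisfies $\|\cdot\|\le c\,\|\cdot\|_{C^{t'}}$ for some
$t'<s-d/q$. The theorem then gives $\bbE\exp(\alpha\|u\|^q)<\infty$ for
$\alpha<\kappa/(2c^q)$. This covers the classical $C^t$ norm for every
$0\le t<s-d/q$, integers included, on taking $t'\in(t,s-d/q)$.
\end{remark}

\begin{remark}\label{r:dep}
Independence was not used in the proof. The bound \eqref{e:main} holds for any
joint law with the given marginals. It also survives the deletion of an
arbitrary random set of terms from \eqref{e:u}, as in the random tree priors
studied in \cite{SS23}.
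\end{remark}

The proof of \eqref{e:DHS} in \cite{DHS12} is for wavelet bases, but that
paper also mentions priors built on the Fourier basis. Because \eqref{e:key}
asks for no independence, it handles these too. Let $\{e_l\}_{l\ge1}$ be the
real orthonormal trigonometric basis, numbered by increasing frequency $|k|$.
In the next statement the norm \eqref{e:norm} is computed with the periodized
Meyer wavelets \cite{Mey92}. They are $r$-regular for every $r$, and those of
level $j$ are trigonometric polynomials whose frequencies satisfy
$|k|\ge2^j/3$.

\begin{proposition}\label{p:Fourier}
Let $v=\kappa^{-1/q}\sum_l l^{-\sigma}\xi_l\,e_l$ and $t<s-d/q$. There is
$b=b(q,d,s)$ such that $\bbE\exp(\alpha\|v\|_{C^t})<\infty$ for
$0<\alpha<\kappa/(2b)$ if $q=1$, and for every $\alpha>0$ if $q>1$.
\end{proposition}

\begin{proof}
The number of $e_l$ with frequency $|k|<2^j/3$ is at least a constant times
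$2^{jd}$. Hence there is $c=c(d)\in(0,1]$ such that $\la e_l,\psi_m\ra=0$
whenever $l<cm$. Put
$$
a_{ml}=(m/l)^\sigma\la e_l,\psi_m\ra,\qquad
\zeta_m=\sum_l a_{ml}\xi_l,\qquad
b=c^{-\sigma},\qquad \theta=\alpha\kappa^{-1/q}.
$$
Each $\zeta_m$ is a finite sum, and $\sum_l a_{ml}^2\le b^2$ by Parseval's
identity. With $\delta$ as in Theorem \ref{t:Fer},
$$
\alpha\|v\|_{C^t}=\sup_{m\ge1}\,m^{-\delta/q}\,\theta|\zeta_m|.
$$
The function $\Lambda(x)=\ln\bbE\,\e^{x\xi_1}$ is even and vanishes at $0$. It
is smooth on $(-\frac12,\frac12)$ if $q=1$, and on $\R$ if $q>1$. For the
stated $\alpha$ there is thus a $C$ with $\Lambda(x)\le Cx^2$ for
$|x|\le\theta b$. By the independence and symmetry of the $\xi_l$,
$$
\bbE\,\e^{\theta|\zeta_m|}
\le2\exp\Bigl(\sum_l\Lambda(\theta a_{ml})\Bigr)\le2\exp(C\theta^2b^2).
$$
Now take expectations in \eqref{e:key}, with $x_m=\theta|\zeta_m|$ and with
$\delta/q$ in place of $\delta$.
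\end{proof}

\section{Application to Bayesian inverse problems}\label{s:bayes}

We now recover Theorems 3.2--3.4 of \cite{DHS12}, with $r^*=1$ when $q=1$ and
with no restriction on $\kappa$ when $q>1$. The deductions follow the usual
pattern of \cite{St10,DHS12} and are included for completeness.

Let $\mu_0$ be the law of \eqref{e:u}. Let $X$ and $Y$ be Banach spaces, and
suppose that $C^t$ embeds in $X$, with $\|f\|_X\le c_e\|f\|_{C^t}$, for some
$t<s-d/q$. For $t<t'<s-d/q$, the $N$th remainder of \eqref{e:u} has $C^t$ norm
at most $N^{-(t'-t)/d}\|u\|_{C^{t'}}$, so the series converges in $X$ almost
surely. Replacing $X$ by the closed span of the $\psi_l$, we may regard
$\mu_0$ as a Borel measure on a separable space. For $\beta\ge0$, Theorem
\ref{t:Fer} gives
\begin{equation}\label{e:int}
\int_X\e^{\beta\|u\|_X}\,\mu_0(\ud u)<\infty
\qquad\text{if }q>1\text{ or }\kappa>2c_e\beta .
\end{equation}

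We suppose that $y$, given $u$, has law $\exp(-\Phi(u;y))\,\QQ_0(\ud y)$,
where $\QQ_0$ is a probability measure on $Y$ and $\Phi$ is jointly
measurable. Joint measurability follows from measurability in $y$ when $\Phi$
is continuous in $u$, as it is in \cite{DHS12}.

\begin{asp}\label{a:Phi}
There are $\alpha_1,\alpha_2\ge0$ such that, for each $\rho>0$, one can find
$M,K,C\in\R$ for which the following hold whenever $\|y\|_Y,\|y'\|_Y<\rho$:
\begin{itemize}
\item[(i)] $\Phi(u;y)\ge M-\alpha_1\|u\|_X$ for all $u\in X$;
\item[(ii)] $\Phi(u;y)\le K$ if $\|u\|_X<\rho$;
\item[(iii)] $|\Phi(u;y)-\Phi(u;y')|\le\exp(\alpha_2\|u\|_X+C)\,\|y-y'\|_Y$
for all $u\in X$.
\end{itemize}
\end{asp}

\subsection{Well-definedness and well-posedness of the posterior}

\begin{theorem}\label{t:welld}
Let Assumption \ref{a:Phi}(i)--(ii) hold, and let $q>1$ or
$\kappa>2c_e\alpha_1$. Then $Z$ and $1/Z$ are bounded on bounded subsets of
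$Y$, and \eqref{e:bayes} defines the conditional law of $u$ given $y$.
\end{theorem}

\begin{proof}
The upper bound on $Z$ follows from (i) and \eqref{e:int}. For every $\rho$
large enough that $\mu_0(\|u\|_X<\rho)\ge\frac12$, condition (ii) gives
$Z(y)\ge\frac12\e^{-K}$ when $\|y\|_Y<\rho$. Finally, the joint law of $(u,y)$
factors as
$$
\e^{-\Phi(u;y)}\mu_0(\ud u)\,\QQ_0(\ud y)=\mu^y(\ud u)\,Z(y)\,\QQ_0(\ud y),
$$
which identifies $\mu^y$ as the conditional law.
\end{proof}

We measure stability in the Hellinger distance. For probability measures with
densities $p$ and $p'$ relative to $\mu_0$, it is
$\dhh=2^{-1/2}\|\sqrt p-\sqrt{p'}\|_{L^2(\mu_0)}$.

\begin{theorem}\label{t:wellp}
Let Assumption \ref{a:Phi} hold, and let $q>1$ or
$\kappa>2c_e(\alpha_1+2\alpha_2)$. For each $\rho>0$ there is $C_\rho$ such
that
$$
\dhh(\mu^y,\mu^{y'})\le C_\rho\|y-y'\|_Y
\qquad\text{whenever }\|y\|_Y,\|y'\|_Y<\rho .
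$$
\end{theorem}

\begin{proof}
Write $\Phi=\Phi(\cdot;y)$, $\Phi'=\Phi(\cdot;y')$, $g=\e^{-\Phi/2}$ and
$h=\e^{-\Phi'/2}$, and let $\|\cdot\|$ denote the $L^2(\mu_0)$ norm. Then
$\|g\|^2=Z(y)$, and the triangle inequality gives
$$
\sqrt2\,\dhh(\mu^y,\mu^{y'})
=\Bigl\|\frac g{\|g\|}-\frac h{\|h\|}\Bigr\|\le\frac{2\|g-h\|}{\|g\|}.
$$
By (i) and the mean value theorem,
$|g-h|\le\frac12\e^{(\alpha_1\|u\|_X-M)/2}|\Phi-\Phi'|$. Hence
\begin{equation}\label{e:hell}
\dhh(\mu^y,\mu^{y'})^2\le\frac{\e^{-M}}{2Z(y)}
\int_X\e^{\alpha_1\|u\|_X}\,|\Phi-\Phi'|^2\,\ud\mu_0 .
\end{equation}
Insert (iii), then use \eqref{e:int} with $\beta=\alpha_1+2\alpha_2$ and the
lower bound on $Z$.
\end{proof}

\subsection{Approximating the posterior}

Fix $y$, and let $\mu^{y,N}$ be given by \eqref{e:bayes} with a measurable
function $\Phi^N$ in place of $\Phi$.

\begin{theorem}\label{t:approx}
Let $\Phi$ and $\Phi^N$ satisfy Assumption \ref{a:Phi}(i)--(ii) with constants
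independent of $N$. Suppose that, for some $\alpha_3\ge0$,
$$
|\Phi(u)-\Phi^N(u)|\le\varepsilon_N\exp(\alpha_3\|u\|_X)
\qquad\text{for all }u\in X .
$$
If $q>1$ or $\kappa>2c_e(\alpha_1+2\alpha_3)$, then
$\dhh(\mu^y,\mu^{y,N})\le C\varepsilon_N$ with $C$ independent of $N$.
\end{theorem}

\begin{proof}
Both normalizing constants are positive and finite, by the argument for
Theorem \ref{t:welld}. The derivation of \eqref{e:hell} applies with
$\Phi'=\Phi^N$, and \eqref{e:int} with $\beta=\alpha_1+2\alpha_3$ bounds the
integral by a constant times $\varepsilon_N^2$.
\end{proof}

\begin{remark}
In \cite[Section 4]{DHS12} the corresponding theorems are applied to the
recovery of the log-permeability in an elliptic equation. The lower bounds on
$\kappa$ imposed there for $q\ne2$ serve only to ensure \eqref{e:int}, so they
can be dropped for all $q>1$. This also follows from \cite{SS23}.
\end{remark}

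\section{Conclusion}\label{s:conclusion}

We have derived the Fernique-like theorem of \cite{DHS12} from the elementary
inequality \eqref{e:key} and a single one-dimensional integral. The same
computation shows that $\|u\|_{C^t}^q$ has the moment generating function of
$|\xi_1|^q/\kappa$, for positive arguments, up to a factor depending only on
$\delta$.

The method needs the norm to be dominated by a weighted supremum of countably
many variables with uniform exponential moments. It does not address the
further question, raised in \cite[Remark 2]{DHS12}, of the $q$th power of an
arbitrary almost surely finite norm. For the first power of such a norm,
Borell's theorem \cite{Bor74} remains the appropriate tool.

\end{document}
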